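\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{question}{\bf Question}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tg}{\tilde{g}}

\begin{document}

\title{On the members of minimal locally representing sets of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set of rational functions over a number field $K$ locally represents $K$ if every element of $K$ is a $K_{\mathfrak p}$-value of one of them for almost all primes $\mathfrak p$. Klahn and K\"onig showed that, in a minimal such set consisting of geometrically indecomposable functions, every member has bounded degree or a Galois closure of genus at most $1$. We remove the indecomposability hypothesis: the conclusion holds for every indecomposable factor of every member of every minimal set. We show that $A_n$ with $n\ge 300$ is never a composition factor of the geometric monodromy group of a member. We also prove a converse over every number field, and thereby determine exactly which indecomposable functions of large degree occur. This answers a question of Klahn and K\"onig.
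\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\alpha\ne 0,1,2,3$ be a rational number and $p$ a large prime. The $p$-adic units fall into at most three classes modulo cubes, so two of the numbers $\alpha,\alpha-1,\alpha-2,\alpha-3$ have a quotient which is a cube in $\qq_p$. Hence $\alpha$ is a $\qq_p$-value of one of the six functions $(jX^3-i)/(X^3-1)$, $0\le i<j\le 3$, although most $\alpha$ are not a $\qq$-value of any of them. Klahn and K\"onig \cite{KK} studied such failures of a local-global principle, tracing the idea back to Fried. We use their terminology and add one term. All rational functions are assumed nonconstant.

\begin{definition}
Let $K$ be a number field. A finite set $S\subset K(X)$ \emph{locally represents} $K$ if, for each $t_0\in K$ and all but finitely many primes $\mathfrak p$ of $K$, there is $f\in S$ with $t_0\in f(K_{\mathfrak p}\cup\{\infty\})$. It is \emph{minimal} if no proper subset does so. We call $f\in K(X)$ \emph{essential} over $K$ if it belongs to some minimal locally representing set.
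\end{definition}

A function of degree $>1$ is \emph{indecomposable} over a field $k$ if it is not a composition of two functions in $k(X)$ of degree $>1$, and \emph{geometrically indecomposable} if this holds for $k=\Kb$. We write $\tg(f)$ for the genus of the splitting field of $f(X)-t$.

The main theorem of \cite{KK} concerns minimal sets $\{f_1,\dots,f_r\}$ in which \emph{all} the functions are geometrically indecomposable. It says that each $f_i$ satisfies $\deg f_i\le N(r)$ or $\tg(f_i)\le1$. Using the preprints \cite{NZ,NZ2} of Neftin and Zieve, it is also shown there that the bound can be chosen independently of $r$ \cite[Theorem 1.1$'$]{KK}. Our first result makes no assumption on the functions.

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ with the following property. Let $K$ be a number field, and let $f$ be a member of an arbitrary minimal set of rational functions locally representing $K$. Write $f=h_1\circ\dots\circ h_m$, where the $h_j$ are indecomposable over some field $k$ with $K\subseteq k\subseteq \Kb$. Then each $h_j$ satisfies one of the following:
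\begin{itemize}
\item[1)] $\deg h_j\le N$, or
\item[2)] $\tg(h_j)\le 1$.
\end{itemize}
\end{theorem}

This does not reduce to the indecomposable case. Replacing every member of a locally representing set by a left factor discards the inner factors, and it need not preserve minimality. In fact, Theorem \ref{thm:redei} below shows that new indecomposable functions occur once the other members are allowed to decompose.

Theorem \ref{thm:main} is deduced from the following explicit statement. Neither proof uses \cite{NZ,NZ2}.

\begin{theorem}\label{thm:alt}
If $f$ is essential over some number field, then its geometric monodromy group has no composition factor $A_n$ with $n\ge 300$.
\end{theorem}

In the other direction, \cite[Theorem 1.3]{KK} treats geometrically indecomposable $f\in\qq(X)$ with $\deg f>163$ and $\tg(f)\le1$. It shows that some function in $\qq(X)$ obtained from $f$ by complex fractional linear changes of variable is essential, and \cite[Question 2]{KK} asks whether $f$ itself is. We prove this in a stronger form.

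\begin{theorem}\label{thm:converse}
\begin{itemize}
\item[a)] Let $K$ be any number field. If $f\in K(X)$ is indecomposable over $K$, $\deg f>60$ and $\tg(f)\le1$, then $f$ is essential over $K$.
\item[b)] If $h_1,\dots,h_m\in\qq(X)$ are geometrically indecomposable of degree $>163$ with $\tg(h_j)\le1$, then $h_1\circ\dots\circ h_m$ is essential over $\qq$.
\end{itemize}
\end{theorem}

From now on we take $N\ge163$. Theorems \ref{thm:main} and \ref{thm:converse} together give an exact criterion.

\begin{corollary}\label{cor:iff}
Over any number field $K$, a function $f$ of degree $>N$ which is indecomposable over $K$ is essential if and only if $\tg(f)\le1$. Over $\qq$, a composition of geometrically indecomposable functions $h_j\in\qq(X)$ of degree $>N$ is essential if and only if $\tg(h_j)\le1$ for all $j$.
\end{corollary}

The sets constructed for Theorem \ref{thm:converse} contain decomposable functions. This is unavoidable for the R\'edei functions singled out in \cite[Question 2]{KK}.

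\begin{theorem}\label{thm:redei}
Let $p>3$ be a prime such that $(p-1)/2$ has no prime factor $\le N$. Let $f\in\qq(X)$ be of degree $p$ with exactly two branch points, and assume that these generate $\qq(\sqrt{-p})$. Then $f$ is essential over $\qq$, but it belongs to no minimal locally representing set consisting of geometrically indecomposable functions.
\end{theorem}

There are infinitely many such $p$ by Dirichlet's theorem. We do not obtain a numerical value for $N$, and we do not classify the essential functions of small degree. We also leave open the converse for general compositions; see Question \ref{ques}.

\section{Preliminaries}

\subsection{Monodromy groups and fixed points}

Let $\Gamma=\Gal(\overline{K(t)}/K(t))$. By the \emph{roots} of $f\in K(X)$ we mean the solutions of $f(X)=t$. They generate a Galois extension $\Omega_f$ of $K(t)$. The arithmetic monodromy group $A(f)=\Gal(\Omega_f/K(t))$ and its normal subgroup, the geometric monodromy group $G(f)=\Gal(\Kb\Omega_f/\Kb(t))$, act transitively on the roots. By L\"uroth's theorem, $f$ is indecomposable over $K$ if and only if $A(f)$ is primitive.

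For a finite set $S\subset K(X)$, let $D(S)$ be the set of $\sigma\in\Gamma$ which fix no root of any member of $S$.

\begin{lemma}[{\cite[Lemma 3.2]{KK}}]\label{lem:transl}
The set $S$ locally represents $K$ if and only if $D(S)=\emptyset$.
\end{lemma}

Write $F_\sigma$ for the fixed field of $\sigma\in\Gamma$. For each $y\in\overline{K(t)}\setminus\Kb$, choose a $\Kb$-automorphism $\iota_y$ of $\overline{K(t)}$ with $\iota_y(t)=y$. If $y\in F_\sigma$, then $\sigma_y:=\iota_y^{-1}\sigma\iota_y$ lies in $\Gamma$ and agrees with $\sigma$ on $\Kb$. Moreover, $y$ is an $F_\sigma$-value of $f$ if and only if $\sigma_y$ fixes a root of $f$.

For a permutation $g$ of a finite set $\Lambda$, let $\fpr_\Lambda(g)$ be the proportion of points which it fixes, and let $\ind_\Lambda(g)$ be $|\Lambda|$ minus its number of cycles. Then
\begin{equation}\label{eq:burnside}
\frac{\ind_\Lambda(g)}{|\Lambda|}=\frac1{|g|}\sum_{1\ne h\in\langle g\rangle}\bigl(1-\fpr_\Lambda(h)\bigr).
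\end{equation}
The group $G(f)$ is generated by branch cycles $g_1,\dots,g_r\neq 1$ with product $1$. We use three standard consequences of the Riemann--Hurwitz formula. If $\Lambda$ is the set of roots, then
\begin{equation}\label{eq:rh}
\sum_i\ind_\Lambda(g_i)=2|\Lambda|-2.
\end{equation}
If $\Sigma$ is any $G(f)$-set whose orbits all have length at least $n$, then
\begin{equation}\label{eq:ree}
\sum_i\ind_\Sigma(g_i)\ge 2|\Sigma|(1-1/n).
\end{equation}
Finally, if $\tg(f)\ge2$, then we have Hurwitz's bound
\begin{equation}\label{eq:hurwitz}
\sum_i(1-1/|g_i|)\ge 2+1/42.
\end{equation}
If instead $\tg(f)\le1$, then $G(f)$ is solvable or isomorphic to $A_5$. Combining \eqref{eq:burnside}, \eqref{eq:rh} and \eqref{eq:hurwitz} gives the following well-known fact; compare \cite{GT}.

\begin{lemma}\label{lem:85}
If every nonidentity element of $G(f)$ fixes at most $1/85$ of the roots, then $\tg(f)\le1$.
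\end{lemma}

\subsection{Classification results}

The next theorem depends on the classification of finite simple groups. Part a) is the genus zero case of the Guralnick--Thompson conjecture, whose proof was completed in \cite{FM}. Part b) combines \cite{Asch,GN,GT,Neu,Shih}. See the introduction of \cite{FGM} for a summary, and \cite{GMN} for corrections to \cite{Shih}.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[a)] Apart from cyclic and alternating groups, only finitely many simple groups are composition factors of monodromy groups of complex rational functions.
\item[b)] Let $P$ be the monodromy group of an indecomposable complex rational function of degree $m>256$. Then one of the following holds.
\begin{itemize}
\item[i)] $P$ is solvable, and $m$ is a prime or the square of a prime.
\item[ii)] $P$ has a unique minimal normal subgroup $R\cong L^l$, where $L$ is nonabelian simple and $l\le8$. A point stabilizer in $R$ is a direct product of proper subgroups of the $l$ factors.
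\end{itemize}
\end{itemize}
\end{theorem}

We also use the O'Nan--Scott theorem \cite[Chapter 4]{DM} in the following form. Let $R\cong L^l$ be a nonabelian minimal normal subgroup of a primitive group $B$, and suppose that $R$ is not regular. Then $R$ is the only minimal normal subgroup. Either a point stabilizer in $R$ projects onto every simple factor, or $B\le U\wr S_l$ acts in product action on $\Lambda_0^l$, where $U$ is primitive on $\Lambda_0$ with socle $L$.

\subsection{Functions with Galois closure of genus at most 1}

The following facts are essentially classical; see \cite[Sections 5 and 6]{GMS}. Let $\zeta_n$ be a primitive $n$-th root of unity, and let $\omega_p:\Gamma\to\mathbb F_p^\times$ be the cyclotomic character.

\begin{lemma}\label{lem:structure}
Let $f\in K(X)$ be indecomposable over $K$, with $\deg f>60$ and $\tg(f)\le1$. Then $A(f)=V\rtimes H$, where $V\le G(f)$ is regular and elementary abelian of order $p$ or $p^2$ for a prime $p\ge11$. The group $G(f)/V$ is cyclic of order $d\in\{1,2,3,4,6\}$. Let $\lambda:\Gamma\to GL(V)$ be the action by conjugation.
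\begin{itemize}
\item[a)] If $\tg(f)=0$, then $|V|=p$, $d\le2$ and $\lambda(\sigma)=\pm\omega_p(\sigma)$ for all $\sigma$. If $d=1$, then $f$ has two branch points and $\lambda=\epsilon\omega_p$, where $\epsilon$ is the sign character of the Galois action on them.
\item[b)] If $\tg(f)=1$, then $d>1$. If $|V|=p^2$, then $\det\lambda=\omega_p$.
\item[c)] Suppose that $d>1$ and that $\infty$ is not a branch point. Then the fixed field of $V$ in $\Kb\Omega_f$ is $\Kb(t,\Delta(t)^{1/d})$ for a polynomial
\[\Delta=\prod_{i=1}^4(X-a_i)^{m_i}\in K[X],\qquad m_i\ge 0,\quad m_1=1,\quad d\mid\deg\Delta,\]
where the $a_i$ are distinct and are permuted by $\Gal(\Kb/K)$.
\item[d)] Suppose that $K=\qq$, that $\tg(f)=1$, and that $f$ is geometrically indecomposable of degree $>163$. Then $|V|=p^2$ and $H\le\Gamma L_1(p^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the curve with function field $\Kb\Omega_f$. If $Z$ has genus $0$, then $G(f)$ is cyclic or dihedral, since its order exceeds $60$. In this case let $V$ be the group of rotations $z\mapsto\zeta z$, for a suitable coordinate $z$. If $Z$ has genus $1$, let $V$ be the group of translations in $G(f)$. In both cases $V$ is a nontrivial abelian normal subgroup of the primitive group $A(f)$. It is therefore regular and elementary abelian, and it has rank at most $2$. The quotient $G(f)/V$ is as stated.

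In genus $0$, each $\sigma$ permutes the two fixed points of $V$, so it sends $z$ to a constant multiple of $z^{\pm1}$. This gives a). In genus $1$ we have $d>1$ because $Z/V$ has genus $1$, and the determinant formula follows from the equivariance of the Weil pairing.

For c), the cyclic cover $Z/V\to\mathbb P^1$ has ramification indices $(2,2)$, $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. Its Kummer exponents can be taken to be $(1,1)$, $(1,1,1,1)$, $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$, respectively. The Galois action on the branch points preserves these exponents. If there are fewer than four branch points, we add rational points with exponent $0$.

In d), prime degree is excluded by \cite[Theorem 6.7]{GMS}, which rests on Mazur's isogeny theorem; see also \cite[Remark 2]{KK}. The cyclic group $G(f)/V$ acts irreducibly on $V$, so it generates a field $\mathbb F_{p^2}$ of endomorphisms. This field is normalized by $H$.
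\end{proof}

Note that if $\lambda(\sigma)$ does not have the eigenvalue $1$, then $\sigma$ fixes a root of $f$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:alt}}

As in \cite[Lemma 2.9 and Corollary 4.2]{KK}, we modify a Galois element within a coset of a suitable normal subgroup. In place of normal covering numbers we use a single cycle type in each coset of $A_n$, chosen so that it fixes no point in any relevant action of genus zero.

Call $\beta\in S_n$ \emph{good} if every subgroup of $S_n$ which contains $\beta$, but not $A_n$, stabilizes a $k$-element subset for some $k$ with $n/4\le k\le n/2$.

\begin{lemma}\label{lem:good}
If $n\ge300$, then both cosets of $A_n$ in $S_n$ contain good elements.
\end{lemma}

\begin{proof}
There is a prime between $x$ and $6x/5$ for every $x\ge25$ \cite{Nag}. Choose a prime $q$ with $n/4<q\le 3n/10$. The cycle types
\[(q,\;n-q)\qquad\text{and}\qquad\bigl(q,\;\lfloor (n-q)/2\rfloor,\;\lceil (n-q)/2\rceil\bigr)\]
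have opposite parity. Let $\beta$ have one of these types. Its cycle lengths other than $q$ exceed $n/3$ and are not divisible by $q$, so some power of $\beta$ is a $q$-cycle.

Suppose that $\beta$ preserves a nontrivial partition into blocks of equal size. The $q$-cycle moves fewer than $2q$ points, so it fixes every block, and its support lies in a single block. This block is $\beta$-invariant, so its size is $q$ or exceeds $n/2$. Both are impossible, because $q\nmid n$. Hence every transitive subgroup containing $\beta$ is primitive, and so it contains $A_n$ by Jordan's theorem \cite[Theorem 3.3E]{DM}. Finally, the orbits of an intransitive subgroup containing $\beta$ all have length $>n/4$.
\end{proof}

For sufficiently large $n$, much finer results than the next lemma are known \cite{GS,NZ,NZ2}. The explicit bound below comes from averaging \eqref{eq:ree} and \eqref{eq:hurwitz}, in the spirit of \cite{GT,FM}.

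\begin{lemma}\label{lem:genus}
Let $n\ge300$, $l\ge1$ and $n/4\le k\le n/2$. Let $\Lambda_0$ be the set of $k$-element subsets of $\{1,\dots,n\}$. Then no group $G$ with $A_n^l\le G\le S_n\wr S_l$, acting on $\Lambda=\Lambda_0^l$, is the geometric monodromy group of a rational function.
\end{lemma}

\begin{proof}
The group $G$ also acts on $\Sigma=\{1,\dots,n\}\times\{1,\dots,l\}$. Put $\mu(h)=1-\fpr_\Sigma(h)$ and $\eta=10^{-4}$. We claim that
\begin{equation}\label{eq:pointwise}
1-\fpr_\Lambda(h)\ge(1-\eta)\Bigl(\frac14+\frac34\mu(h)\Bigr)\qquad\text{for all }1\ne h\in G.
\end{equation}
This is clear whenever $\fpr_\Lambda(h)\le\eta$. In particular, it holds if $h$ permutes the $l$ coordinates nontrivially, since then $\fpr_\Lambda(h)\le1/|\Lambda_0|$.

Otherwise, let $h_0\in S_n$ be a component of $h$ which moves the largest number $s$ of points. Then $\mu(h)\le s/n$ and $\fpr_\Lambda(h)\le\phi:=\fpr_{\Lambda_0}(h_0)$. An $h_0$-invariant subset cannot separate a point $v$ from $h_0(v)$. Using one such pair, and putting $\kappa=k/n$, we get
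\[\phi\le1-\frac{2k(n-k)}{n(n-1)}\le1-2\kappa(1-\kappa)\le\frac58.\]
There are in fact at least $s/3$ disjoint pairs $\{v,h_0(v)\}$. Choose a random subset by including each point independently with probability $\kappa$. It separates none of these pairs with probability at most $(5/8)^{s/3}$. Its most likely size is $k$, which thus occurs with probability at least $1/(n+1)$. Therefore
\[\phi\le(n+1)(5/8)^{s/3}.\]
For $n\ge300$ we have $(n+1)(5/8)^{n/18}\le301\cdot(5/8)^{50/3}<1/8$. It follows that $\phi\le5/8$ if $s\le n/6$, that $\phi<1/8$ if $n/6<s\le5n/6$, and that $\phi<\eta$ if $s>5n/6$. In each range, \eqref{eq:pointwise} holds.

Now suppose that $G$ is the geometric monodromy group of a rational function, with branch cycles $g_i$. The Galois closure has genus at least $2$, because $G\ge A_n^l$. By \eqref{eq:burnside} and \eqref{eq:pointwise}, and then by \eqref{eq:ree} and \eqref{eq:hurwitz},
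\begin{align*}
\sum_i\frac{\ind_\Lambda(g_i)}{|\Lambda|}
&\ge(1-\eta)\Bigl(\frac14\sum_i\Bigl(1-\frac1{|g_i|}\Bigr)+\frac34\sum_i\frac{\ind_\Sigma(g_i)}{|\Sigma|}\Bigr)\\
&\ge(1-\eta)\Bigl(2+\frac1{168}-\frac1{200}\Bigr)>2.
\end{align*}
This contradicts \eqref{eq:rh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Let $S$ be a minimal locally representing set over $K$. Let $A$ be the Galois group over $K(t)$ of the compositum of the $\Omega_f$, $f\in S$, and let $G\trianglelefteq A$ be the geometric subgroup. Fix $n\ge300$.

Let $M$ be the smallest normal subgroup of $G$ such that $G/M$ has no composition factor $A_n$. Then $M$ is characteristic in $G$, and every nontrivial quotient of $M$ has a composition factor $A_n$. It suffices to prove that $M$ acts trivially on the roots of every $f\in S$. Suppose that the subset $S_0\subseteq S$ of those $f$ for which this holds is proper. By minimality, some $\sigma\in A$ fixes no root of a member of $S_0$. We shall find $\tau\in M\sigma$ which fixes no root of a member of $S$, contradicting Lemma \ref{lem:transl}.

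\emph{Step 1: the choice of $\tau$.}
Let $M_0\trianglelefteq A$ be the intersection of the kernels of all surjections $M\to A_n$. Then $M/M_0$ is a direct product of groups $L_i\cong A_n$, and these are permuted by $A$. For $\tau\in A$, let $e$ be the length of the $\langle\tau\rangle$-orbit of $L_i$. Let $\beta_i(\tau)\in\mathrm{Aut}(L_i)=S_n$ be the automorphism induced by $\tau^e$. Its cycle type depends only on the orbit.

Suppose that $a\in M$ maps into $L_i$. Replacing $\tau$ by $a\tau$ multiplies $\beta_i(\tau)$ by the image of $a$, and does not affect the other orbits. By Lemma \ref{lem:good}, we can therefore choose $\tau\in M\sigma$ such that all the $\beta_i(\tau)$ are good. This $\tau$ fixes no root of a member of $S_0$.

Suppose that $\tau$ fixes a root $x$ of some $f\in S\setminus S_0$. Since $M$ is normal in $A$, it does not fix $x$. In a maximal chain of fields from $K(t)$ to $K(x)$, choose consecutive fields $K(y)\subset K(z)$ such that $M$ fixes $y$ but not $z$. Write $y=h(z)$ with $h\in K(X)$, and let $\Lambda$ be the set of conjugates of $z$ over $K(y)$. The stabilizers $A_y$ and $G_y$ induce on $\Lambda$ the groups $B=A(h)$ and $G(h)$, and $B$ is primitive. The image $\overline M\le G(h)$ of $M$ is a nontrivial normal subgroup of $B$, so it is transitive. Also $\tau\in A_y$, and $\tau$ fixes $z\in\Lambda$.

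\emph{Step 2: the structure of $\overline M$.}
Choose a block system for $G(h)$, with more than one block, on which $G(h)$ induces a primitive group $P$. Then $P$ is the monodromy group of an indecomposable left factor of $h$ over $\Kb$. The image of $M$ in $P$ is transitive and normal, so it has a composition factor $A_n$, and so does $P$. Thus case ii) of Theorem \ref{thm:known}b) applies.

In the notation of that theorem, $P/R$ embeds in $\mathrm{Out}(L)\wr S_8$, so it has no composition factor $A_n$. Hence $L\cong A_n$, and the image of $M$ in $P$ is exactly $R$. In particular, $M_0$ fixes every block. Being intransitive and normal, the image of $M_0$ in $B$ is trivial. So $\overline M$ is the direct product of some of the $L_i$. By the description of the stabilizers in $R$, there is a factor of $\overline M$ onto which $\overline M_z$ does not project surjectively.

\emph{Step 3: the contradiction.}
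Suppose that some minimal normal subgroup of $B$ contained in $\overline M$ is regular. The fixed points of any nonidentity element of $B_z$ then correspond to a proper subgroup of a power of $A_n$, and such a subgroup has index at least $n$. By Lemma \ref{lem:85} we get $\tg(h)\le1$, which is impossible since $G(h)\ge\overline M$.

By Step 2 and the O'Nan--Scott theorem, it follows that $\overline M\cong A_n^l$ is the socle of $B$, and that $B\le U\wr S_l$ acts on $\Lambda=\Lambda_0^l$, where $U\in\{A_n,S_n\}$ is primitive on $\Lambda_0$. Let $L_i$ be a factor of $\overline M$, and let $e$ be as in Step 1. Then $\tau^e$ acts on the corresponding copy of $\Lambda_0$ as $\beta_i(\tau)$, and it has a fixed point there because it fixes $z$.

So a point stabilizer in $U$, which is a maximal subgroup not containing $A_n$, contains a good element. It is therefore the stabilizer of a $k$-element subset with $n/4\le k\le n/2$. Lemma \ref{lem:genus}, applied to $G(h)$, gives a contradiction.
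\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:alt} and \ref{thm:known}a), the nonabelian composition factors of $G(f)$ have absolutely bounded order. Let $h$ be one of the $h_j$. Since $G(h)$ is a section of $G(f)$, the same bound holds for $G(h)$. Let $B$ be the primitive arithmetic monodromy group of $h$ over $k$.

Choose a block system for $G(h)$, with $b>1$ blocks, on which $G(h)$ induces a primitive group $P$. Its $B$-translates are again block systems for $G(h)$. The intersection of the kernels of the actions on these systems is intransitive and normal in $B$, so it is trivial. Thus $G(h)$ is a subdirect product of copies of $P$, each acting on a system of $b$ blocks. By Theorem \ref{thm:known}b), either $b$ is absolutely bounded, or $P$ is solvable and $b$ is a power of a prime $p>85$.

In the second case $G(h)$ is solvable, so $B$ is an affine group. Its characteristic is $p$, because $b$ divides $\deg h$. A nonidentity affine map fixes at most $1/p$ of the points, so $\tg(h)\le1$ by Lemma \ref{lem:85}.

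In the first case, every branch cycle of $h$ moves at least two blocks of one of the systems. Its index is therefore at least $(\deg h)/b$, and by \eqref{eq:rh} there are at most $2b$ branch cycles. So there are at most $(b!)^{2b}$ homomorphisms $G(h)\to S_b$. Their kernels intersect trivially, which bounds $|G(h)|$ and hence $\deg h$.
\end{proof}

\section{Existence results}

Throughout this section $F$ stands for $F_\sigma$. We often use the following three facts.

First, if $\zeta_n\in F$, then $w\mapsto\sigma(w^{1/n})/w^{1/n}$ embeds $F^\times/F^{\times n}$ into the group of $n$-th roots of unity. If $q$ is a prime and $\zeta_q\notin F$, then every element of $F$ is a $q$-th power.

Second, let $w\in K(t)$ have degree $1$. The condition $w\notin F^{\times n}$ says that $\sigma$ fixes no root of the function $w^{-1}(X^n)$, where $w^{-1}$ is the inverse under composition.

Third, let $L/\Kb(t)$ be finite and let $w_1,\dots,w_m\in L^\times$. Suppose that for each $j$ there is a place of $L$ at which $w_j$ has a simple zero and all the other $w_i$ have order divisible by $n$. Then the $n$-th roots of the $w_j$ generate an extension of $L$ of degree $n^m$. Consequently, we can multiply the elements $\sigma(w_j^{1/n})$ by arbitrary $n$-th roots of unity without changing $\sigma$ on $L$. We call such elements $w_j$ \emph{independent} over $L$.

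\subsection{Imposing conditions on the constants}

\begin{definition}
A condition on $\sigma|_{\Kb}$ is \emph{enforceable} if, for every finite extension $L/\Kb(t)$, there is a finite set $T\subset K(X)$ such that:
\begin{itemize}
\item[(E1)] every $\sigma\in D(T)$ satisfies the condition;
\item[(E2)] every $\sigma\in\Gamma$ satisfying the condition agrees on $L$ with some element of $D(T)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $S\subset K(X)$ be finite, and let $E$ be the set of elements of $D(S)$ which satisfy finitely many given enforceable conditions. If $E\ne\emptyset$ and every element of $E$ fixes a root of $f$, then $f$ is essential.
\end{lemma}

\begin{proof}
Enforce the conditions one at a time, each time choosing $L$ to contain the roots of $S$ and of all the functions added so far. This yields a finite set $S'\supseteq S$ with $\emptyset\ne D(S')\subseteq E$. Then $S'\cup\{f\}$ locally represents $K$, but $S'$ does not. So every minimal locally representing subset of $S'\cup\{f\}$ contains $f$.
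\end{proof}

\begin{lemma}\label{lem:enforce}
Let $q$ be a prime, let $c\in K^\times$, and let $n>1$ be odd. Each of the following conditions is enforceable:
\[\text{\rm a) }\zeta_q\in F;\qquad\text{\rm b) }c\in F^{\times2};\qquad\text{\rm c) }c\notin F^{\times q};\qquad\text{\rm d) }\zeta_n\notin F.\]
\end{lemma}

\begin{proof}
Choose distinct $a_0,a_1,\ldots\in K$ which are not branch points of $L$. The elements $t-a_i$ are independent over $L$. Put $w_{ij}=(t-a_i)/(t-a_j)$.

For a), let $T$ express that $t-a_0\notin F^{\times q}$. For b), let $T$ express that $t-a_0$ and $c(t-a_0)$ are both nonsquares in $F$. In both cases (E1) and (E2) follow from the three facts above.

For c), let $T$ express that neither $cw_{0q}$ nor any $w_{ij}$ with $0\le i<j\le q$ and $(i,j)\ne(0,q)$ is a $q$-th power in $F$. Two of the elements $t-a_0,\dots,t-a_q$ always lie in the same class modulo $F^{\times q}$, and this gives (E1). Conversely, suppose that $c\notin F^{\times q}$. Then $\zeta_q\in F$, and by independence we can arrange that $t-a_i\in c^iF^{\times q}$ for $0\le i\le q$. This gives (E2).

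For d) we use decomposable functions. For $0\le i<j\le n$, let $Y_{ij}$ be the set of $n$-th roots of $w_{ij}$. Let $L_1$ be generated over $L$ by all the $Y_{ij}$. Choose $b_{ij},e_{ij}\in K^\times$ and put
\[v_{ij}=w_{ij}-b_{ij}^n=\prod_{y\in Y_{ij}}(y-b_{ij}).\]
We can make the choice so that the zeros on the $t$-line of all the $v_{ij}$ and $v_{ij}-e_{ij}$ are pairwise distinct, different from $a_0,\dots,a_n$, and unramified in $L_1$. Then all the elements $y-b_{ij}$ (with $y\in Y_{ij}$) and $v_{ij}-e_{ij}$ are independent over $L_1$. Let $T$ express the following conditions, for all $i<j$:
\begin{itemize}
\item[i)] $v_{ij}-e_{ij}$ and $v_{ij}/(v_{ij}-e_{ij})$ are nonsquares in $F$;
\item[ii)] $y-b_{ij}$ is a nonsquare in $F$ for every $y\in Y_{ij}\cap F$.
\end{itemize}
Both elements in i) have degree $1$ in $t$, and ii) says that $\sigma$ fixes no root of $w_{ij}^{-1}((X^2+b_{ij})^n)$.

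Let $\sigma\in D(T)$. By i), every $v_{ij}$ is a square in $F$. Suppose that $\zeta_n\in F$. By the pigeonhole principle, $Y_{ij}\subset F$ for some $i<j$. By ii), $v_{ij}$ is then a product of an odd number of nonsquares, which is a contradiction. This proves (E1).

Now suppose that $\zeta_n\notin F$. Keeping $\sigma$ unchanged on $L_1$, we may choose freely the signs in
\[\sigma\bigl(\sqrt{y-b_{ij}}\bigr)=\pm\sqrt{\sigma(y)-b_{ij}},\qquad \sigma\bigl(\sqrt{v_{ij}-e_{ij}}\bigr)=\pm\sqrt{v_{ij}-e_{ij}}.\]
Take the minus sign in the second equation, and in the first whenever $\sigma(y)=y$. Each $Y_{ij}$ contains an element moved by $\sigma$. Use the sign at that element to make $\sigma$ fix $\prod_{y\in Y_{ij}}\sqrt{y-b_{ij}}$. Then i) and ii) hold, which proves (E2).
\end{proof}

\subsection{Compositions over $\qq$}

\begin{proof}[Proof of Theorem \ref{thm:converse}b)]
Let $h$ be one of the $h_j$, and use the notation of Lemma \ref{lem:structure}. We claim that if $\lambda(\sigma)$ has the eigenvalue $1$, then $\omega_p(\sigma)=\pm1$. In genus $0$ this is part a) of that lemma. In genus $1$, part d) shows that $\lambda(\sigma)^2\in\mathbb F_{p^2}^\times$. This element has a nonzero fixed vector, so it equals $1$. Thus $\omega_p(\sigma)=\det\lambda(\sigma)=\pm1$, as claimed.

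Suppose now that $\omega_p(\sigma)\ne\pm1$ for all primes $p$ dividing the degree of $f=h_1\circ\dots\circ h_m$. Applying the claim to $\sigma_y$, we see that every transcendental $y\in F$ is an $F$-value of every $h_j$. Hence $\sigma$ fixes a root of $f$.

For $p\equiv1\pmod4$, the inequality $\omega_p(\sigma)\neq\pm1$ follows from the condition $p\notin F^{\times2}$. For $p\equiv3\pmod4$, it follows from the conditions $-p\in F^{\times2}$ and $\zeta_p\notin F$. These conditions are enforceable. They can be satisfied simultaneously, because the primes are larger than $3$ and the fields $\qq(\zeta_p)$ are linearly disjoint. Now apply Lemma \ref{lem:criterion} with $S=\emptyset$.
\end{proof}

\subsection{Functions with cyclic geometric monodromy group}

\begin{proposition}\label{prop:cyclic}
In the situation of Lemma \ref{lem:structure}, if $d=1$, then $f$ is essential over $K$.
\end{proposition}

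\begin{proof}
Let $K'=K(\sqrt\delta)$ be the field generated by the two branch points, and recall that $\lambda=\epsilon\omega_p$. If $\zeta_p\notin K'$, impose the conditions $\delta\in F^{\times2}$ and $\zeta_p\notin F$. If $\zeta_p\in K$ and $K'\ne K$, impose the condition $\delta\notin F^{\times2}$. In either case the conditions can be satisfied and imply $\lambda(\sigma)\ne1$, so Lemma \ref{lem:criterion} applies with $S=\emptyset$.

In the remaining case $K'=K(\zeta_p)$. Then $\epsilon=\omega_p$, so $\lambda$ is trivial and $\Omega_f/K(t)$ is cyclic of degree $p$. Let $\chi:\Gamma\to\mathbb Z/p\mathbb Z$ be a character defining it. Let $n$ be the smallest power of $p$ with $\zeta_n\notin K'$. Let $\psi:\Gamma\to\mathbb Z/p\mathbb Z$ define the subextension of degree $p$ of $K(\zeta_n)/K$.

For $1\le j\le p-1$, the fixed field of $\ker(\chi-j\psi)$ is regular over $K$. It has genus $0$, because it coincides with $\Omega_f$ over $\Kb$. It also has a divisor of odd degree, so it is rational. Hence it is generated by a root of some $f_j\in K(X)$.

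Take $S=\{f_1,\dots,f_{p-1}\}$, and impose the conditions $\zeta_p\in F$ and $\zeta_n\notin F$. They can be satisfied, and they imply $\psi(\sigma)\ne0$. Under these conditions, $\sigma\in D(S)$ if and only if $\chi(\sigma)=0$, that is, if and only if $\sigma$ fixes the roots of $f$. Such a $\sigma$ exists because $\chi$ is surjective on $\Gal(\overline{K(t)}/\Kb(t))$. So Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Dihedral functions and functions with Galois closure of genus 1}

Now let $f$ be as in Lemma \ref{lem:structure}, with $d>1$. Composing all functions on the left with the same fractional linear transformation over $K$ preserves minimal locally representing sets. We may therefore assume that $\infty$ is not a branch point. Let $\Delta$ be as in Lemma \ref{lem:structure}c), and fix a prime $q\mid d$.

The idea is that the elements missed by $f$ all give the same power residue class of $\Delta$. We shall force $\Delta(t)$ into a different class.

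\begin{lemma}\label{lem:class}
Suppose that $\zeta_p,\zeta_d\in F$. If $y,y'\in F\setminus\Kb$ are not $F$-values of $f$, then $\Delta(y)/\Delta(y')\in F^{\times d}$.
\end{lemma}

\begin{proof}
Both $\lambda(\sigma_y)$ and $\lambda(\sigma_{y'})$ have the eigenvalue $1$. If $|V|=p^2$, they also have determinant $1$. So both are unipotent. Write $\sigma_{y'}=g\sigma_y$, where $g$ is trivial on $\Kb$. Since $\sigma_y$ fixes $\zeta_d$, it commutes with $g$ on $\Kb(t,\Delta(t)^{1/d})$. Hence $\lambda(\sigma_y)$ commutes with $\lambda(g)$, and so $\lambda(g)$ is unipotent. Its order divides $d$, so $\lambda(g)=1$.

Thus $g$ acts as an element of $V$, and it fixes $\Delta(t)^{1/d}$. This means that $\sigma$ multiplies $\Delta(y)^{1/d}$ and $\Delta(y')^{1/d}$ by the same root of unity.
\end{proof}

\begin{lemma}\label{lem:quadratics}
Let $K_1\supseteq K$ be a number field. There are $u_1,u_2\in K(X)$ of degree $2$, and $c\in K^\times\setminus K_1^{\times q}$, such that the roots $z_1,\dots,z_4$ of $u=u_1\circ u_2$ satisfy the following:
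\begin{itemize}
\item[a)] $\Delta(z_1)\cdots\Delta(z_4)\in c\,\Delta(t)\,K(t)^{\times d}$.
\item[b)] The field generated over $K(t)$ by the $z_j$ and the $\Delta(z_j)^{1/d}$ has degree $8d^4$ and is regular over $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $u_2=P_2/Q_2$ of degree $2$ such that the four values $b_i=u_2(a_i)$ and the two critical values $\beta,\beta'$ of $u_2$ are six distinct finite points. Consider the vector space
\[W=\{(P,Q):\ \deg P,\deg Q\le2,\ P(b_i)=a_iQ(b_i)\text{ for }i=1,\dots,4\},\]
which is defined over $K$. Let $\mu_i$ be the fractional linear transformation over $\Kb$ with $\mu_i(b_j)=a_j$ for all $j\ne i$. Multiplying its numerator and denominator by $X-b_i$ gives an element $(P^{(i)},Q^{(i)})\in W(\Kb)$. We have $Q^{(i)}(b_j)=0$ if and only if $j=i$. So the linear forms $Q\mapsto Q(b_j)$ on $W$ are nonzero and pairwise nonproportional. Since $m_1=1$, the polynomial function
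\[c(P,Q)=\prod_i Q_2(a_i)^{2m_i}\prod_iQ(b_i)^{m_i}\]
on $W$ is not a $q$-th power over $\Kb$. It is defined over $K$.

The following Zariski open conditions hold at $(P^{(4)},Q^{(4)})$:
\begin{itemize}
\item $b_1$ is a simple root of $P-a_1Q$, and neither $\beta$ nor $\beta'$ is a root;
\item $(P'Q-PQ')(\beta)\ne0$ and $P(\beta)Q(\beta')\ne P(\beta')Q(\beta)$.
\end{itemize}
By Hilbert's irreducibility theorem, some $(P,Q)\in W(K)$ satisfies these conditions, has all $Q(b_i)\ne0$, and has $c:=c(P,Q)\notin K_1^{\times q}$. Put $u_1=P/Q$. Then $u$ fixes the four points $a_i$. A function of degree $2$ has at most three fixed points, so $\deg u_1=2$.

To prove a), write $P-tQ=\rho\cdot(X-y_1)(X-y_2)$ with $\rho\in K(t)$. Then
\[(y_1-b_i)(y_2-b_i)=-\rho^{-1}Q(b_i)\,(t-a_i).\]
Put $\Delta_b=\prod_i(X-b_i)^{m_i}$. Since $d\mid\sum m_i$, we obtain
\[\Delta_b(y_1)\Delta_b(y_2)\in\prod_iQ(b_i)^{m_i}\cdot\Delta(t)\,K(t)^{\times d}.\]
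In the same way, the product of the values of $\Delta$ at the two solutions of $u_2(X)=y_1$ lies in $\prod_iQ_2(a_i)^{m_i}\cdot\Delta_b(y_1)K(y_1)^{\times d}$. Taking the norm to $K(t)$ gives a).

By the second open condition, the branch cycle of $u$ over $u_1(\beta)$ is a transposition. So $G(u)$ is the full wreath product $C_2\wr C_2$, of order $8$. By the first open condition, $u$ is unramified over $a_1$. Consider a place of $\Kb\Omega_u$ at which $z_j$ takes the value $a_1$. There $\Delta(z_j)$ has a simple zero. Each other $z_i$ takes a value in $u^{-1}(a_1)\setminus\{a_1\}$, and such a value is not a root of $\Delta$. So $\Delta(z_i)$ has order divisible by $d$ at this place. The $\Delta(z_j)$ are therefore independent over $\Kb\Omega_u$. Hence the field in b) acquires degree $8d^4$ over $\Kb(t)$. Its degree over $K(t)$ cannot be larger, and this proves b).
\end{proof}

We also need quadratic twists. Let $v=P/Q\in K(X)$ have degree $2$, and let $\delta_v(Y)$ be the discriminant of $P-YQ$. This is a separable polynomial of degree $1$ or $2$. Let $e=\delta_v(s)\ne0$ with $s\in K$. The curve $Z^2=e\,\delta_v(Y)$ has a rational point, so its projection to the $Y$-line is given by some $\tilde v\in K(X)$ of degree $2$. If $e\notin F^{\times2}$, then every $y\in F\setminus\Kb$ is an $F$-value of exactly one of $v$ and $\tilde v$. By Hilbert's irreducibility theorem, $e$ can be chosen to be a nonsquare in any given number field.

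\begin{proposition}\label{prop:noncyclic}
In the situation of Lemma \ref{lem:structure}, if $d>1$, then $f$ is essential over $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.}
Apply Lemma \ref{lem:quadratics} once to obtain $u'=u_1'\circ u_2'$ and $c'$. Let $K_1$ be a number field containing $\zeta_p$, $\zeta_d$, $(c')^{1/d}$ and the constants of $\Omega_f(\zeta_d,\Delta(t)^{1/d})$. Apply the lemma again, with this $K_1$, to obtain $u=u_1\circ u_2$ and $c$.

Choose twists $\tilde u_1,\tilde u_2,\tilde u_1',\tilde u_2'$ of the four quadratic functions, with constants $e_1,\dots,e_4$ which are multiplicatively independent modulo squares in $K_1(c^{1/q})$. There is then an element $\gamma\in\Gal(\Kb/K_1)$ which moves $c^{1/q}$ and each $\sqrt{e_i}$. Every $\sigma$ extending $\gamma$ satisfies
\begin{equation}\label{eq:conditions}
\zeta_p,\zeta_d\in F,\qquad c/c'\notin F^{\times q},\qquad e_1,\dots,e_4\notin F^{\times2}.
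\end{equation}
These conditions are enforceable by Lemma \ref{lem:enforce}. For $d=4$, note that $\zeta_4\in F$ means $-1\in F^{\times2}$.

Let $t'=\mu(t)$, where $\mu\in K(X)$ has degree $1$. Let $z_j$ and $z_j'$ be the solutions of $u(X)=t$ and $u'(X)=t'$. Choose $\mu$ so that the two associated fields of Lemma \ref{lem:quadratics}b) have no common branch point on the $t$-line. Over $\Kb$ they are then linearly disjoint Galois extensions of $\Kb(t)$. Let $L$ be their compositum with $K_1$. It is regular over $K_1$, of degree $(8d^4)^2$ over $K_1(t)$. Put
\[S=\{\tilde u_1,\ u_1\circ\tilde u_2,\ u\circ f\}\ \cup\ \mu^{-1}\circ\{\tilde u_1',\ u_1'\circ\tilde u_2',\ u'\circ f,\ f\},\]
and let $Y=\{z_1,\dots,z_4,z_1',\dots,z_4',t'\}$. If $\sigma$ satisfies \eqref{eq:conditions}, then by the property of the twists,
\begin{equation}\label{eq:DS}
\sigma\in D(S)\iff Y\subset F\text{ and no element of $Y$ is an $F$-value of $f$.}
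\end{equation}

\emph{Step 2: every $\sigma\in D(S)$ satisfying \eqref{eq:conditions} fixes a root of $f$.}
By \eqref{eq:DS} and Lemma \ref{lem:class}, all the $\Delta(y)$ with $y\in Y$ lie in a single class $\kappa\in F^\times/F^{\times d}$. By Lemma \ref{lem:quadratics}a), both $c\Delta(t)$ and $c'\Delta(t')$ lie in $\kappa^4$. So $\Delta(t)/\Delta(t')$ lies in the class of $c'/c$, which is nontrivial. Since $t'$ is not an $F$-value of $f$, Lemma \ref{lem:class} shows that $t$ is one.

\emph{Step 3: such a $\sigma$ exists.}
The field $L$ contains $\Delta(y)^{1/d}$ for every $y\in Y$. For $y=t'$ this follows from Lemma \ref{lem:quadratics}a) and $(c')^{1/d}\in K_1$. Hence, if $\sigma$ fixes $L$ pointwise, then $\sigma_y$ fixes $K_1(t,\Delta(t)^{1/d})$ pointwise. By the choice of $K_1$, it acts on the roots of $f$ as an element of $V$. This defines homomorphisms
\[\phi_y:\Gal(\overline{K(t)}/L)\to V\qquad(y\in Y).\]
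Each $\phi_y$ is surjective on $\Gamma_0=\Gal(\overline{K(t)}/\Kb L)$, because the index of $\phi_y(\Gamma_0)$ in $V$ divides $[\Kb L:\Kb(t)]$, which is prime to $p$.

By regularity, $\gamma$ extends to some $\sigma_0$ fixing $L$ pointwise. For each of the nine elements $y\in Y$, the homomorphism $\phi_y$ is trivial on a proportion $1/|V|$ of the coset $\sigma_0\Gamma_0$. Since $|V|>9$, there is $\sigma\in\sigma_0\Gamma_0$ for which all the $\phi_y(\sigma)$ are nontrivial translations. It satisfies \eqref{eq:conditions}, and it lies in $D(S)$ by \eqref{eq:DS}.

Lemma \ref{lem:criterion} now shows that $f$ is essential.
\end{proof}

Propositions \ref{prop:cyclic} and \ref{prop:noncyclic} together prove Theorem \ref{thm:converse}a).

\section{Sets of geometrically indecomposable functions}

\begin{proof}[Proof of Theorem \ref{thm:redei}]
The function $f$ has cyclic geometric monodromy group, so it is essential by Theorem \ref{thm:converse}. We have $p\equiv3\pmod4$, and $\epsilon$ is the quadratic character of $\qq(\zeta_p)$. Hence the image of $\epsilon\omega_p$ is the group of squares, and $|A(f)|=p(p-1)/2$. Let $\Pi$ be the set of prime divisors of this number. They all exceed $N$.

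Suppose that $f$ lies in a minimal set $S$ of geometrically indecomposable functions. Let $A\le\prod_{g\in S}A(g)$ be the Galois group of the compositum of the $\Omega_g$. Choose $\sigma\in A$ fixing no root of a member of $S\setminus\{f\}$. We construct $\tau\in A$ fixing no root of a member of $S$.

If $g\in S$ has degree $\le N$, then $|A(g)|$ is divisible by no prime in $\Pi$. Otherwise, by Theorem \ref{thm:main} and Lemma \ref{lem:structure}, we have $A(g)=V_g\rtimes H_g$, where $V_g$ is an irreducible module in some characteristic $q$. The group $H_g$ has order prime to $q$ and at least $(q-1)/2$, and it has an abelian subgroup of index at most $2$. An element of $A(g)$ is fixed point free if and only if its $q$-part is nontrivial. Let $S_q$ be the set of such $g$ with characteristic $q$.

For $q\in\Pi$, let $A_q$ be the image of $A$ in $\prod_{g\in S_q}A(g)$, and put $W_q=A_q\cap\prod_{g\in S_q}V_g$. This is the unique Sylow $q$-subgroup of $A_q$. It is a semisimple $A$-module, with constituents among the $V_g$.

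We claim that every $w\in W_q$ lifts to an element $\tilde w\in A$ which fixes all roots of the members of $S\setminus S_q$. Otherwise some $V_g$ with $g\in S_q$ would be a chief factor of the group induced by $A$ on those roots. It would then be $A$-isomorphic to a chief factor of some $A(g')$ with $g'\notin S_q$. This forces $\deg g'>N$, and the chief factor lies in $H_{g'}$. But $A$ acts on such a factor through a group of order at most $2$, whereas it acts on $V_g$ through $H_g$. This proves the claim.

Let $\sigma'$ be the $\Pi'$-part of $\sigma$. For $q\in\Pi$, let $w_q\in W_q$ be the image of the $q$-part of $\sigma$. We modify $w_p$ as follows. Let $W'$ be the $V_f$-isotypic component of $W_p$, and let $S'$ be the set of $g\in S_p$ with $V_g\cong V_f$. By Lemma \ref{lem:structure}, every $g\in S'$ has $d=1$ and the same character $\epsilon$ as $f$. Its two branch points are therefore conjugate over $\qq$. So the branch loci of any two members of $S'$ are equal or disjoint.

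Choose one point from each of these loci, and an inertia generator at that point. Multiply the $p$-parts of these generators. The image of the product in $W_p$ acts as a nontrivial translation for every $g\in S'$, and the same is true of its component in $W'$. Replace the $W'$-component of $w_p$ by this element. This does not change the action of $w_p$ for $g\in S_p\setminus S'$.

Now put $\tau=\sigma'\prod_{q\in\Pi}\tilde w_q$, and consider its action on the roots of $g\in S$.
\begin{itemize}
\item If $\deg g\le N$, then $\tau$ acts as $\sigma$ does.
\item If $g\in S_q\setminus S'$ for some prime $q$, then $\tau$ and $\sigma$ have the same $q$-part in $A(g)$. This part is nontrivial.
\item If $g\in S'$, then all prime divisors of $|A(g)|$ lie in $\Pi$. So $\sigma'$ acts trivially, and $\tau$ acts as a nontrivial translation.
\end{itemize}
In no case does $\tau$ fix a root, which contradicts Lemma \ref{lem:transl}.
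\end{proof}

Corollary \ref{cor:iff} settles the large degree problem for functions which are indecomposable over their ground field, and for compositions of geometrically indecomposable functions over $\qq$. For other compositions, several roots of a left factor may have to be fixed at once, and the characters attached to different factors may be dependent. The constructions above do not cover this.

\begin{question}\label{ques}
Let $K$ be a number field, and let $h_1,\dots,h_m\in K(X)$ be indecomposable over $K$, of large degree, with $\tg(h_j)\le1$. Is $h_1\circ\dots\circ h_m$ always essential over $K$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, \emph{On conjectures of Guralnick and Thompson}, J. Algebra 135 (1990), 277--343.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{FGM} D. Frohardt, R. Guralnick and K. Magaard, \emph{Primitive monodromy groups of genus at most two}, J. Algebra 417 (2014), 234--274.

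\bibitem{FM} D. Frohardt and K. Magaard, \emph{Composition factors of monodromy groups}, Ann. of Math. 154 (2001), 327--345.

\bibitem{GMN} S. Gerhardt, E. McKemmie and D. Neftin, \emph{Low-genus primitive monodromy groups with a nonunique minimal normal subgroup}, arXiv:2501.15538.

\bibitem{GMS} R. M. Guralnick, P. M\"uller and J. Saxl, \emph{The rational function analogue of a question of Schur and exceptionality of permutation representations}, Mem. Amer. Math. Soc. 162 (2003), no. 773.

\bibitem{GN} R. M. Guralnick and M. G. Neubauer, \emph{Monodromy groups of branched coverings: the generic case}, Contemp. Math. 186 (1995), 325--352.

\bibitem{GS} R. M. Guralnick and J. Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. 189 (2007), no. 886.

\bibitem{GT} R. M. Guralnick and J. G. Thompson, \emph{Finite groups of genus zero}, J. Algebra 131 (1990), 303--341.

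\bibitem{KK} B. Klahn and J. K\"onig, \emph{On sets of rational functions which locally represent all of $\qq$}, arXiv:2306.12630.

\bibitem{Nag} J. Nagura, \emph{On the interval containing at least one prime number}, Proc. Japan Acad. 28 (1952), 177--181.

\bibitem{NZ} D. Neftin and M. E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.

\bibitem{NZ2} D. Neftin and M. E. Zieve, \emph{Monodromy groups of product type}, arXiv:2403.17168.

\bibitem{Neu} M. G. Neubauer, \emph{On primitive monodromy groups of genus zero and one, I}, Comm. Algebra 21 (1993), 711--746.

\bibitem{Shih} T. Shih, \emph{A note on groups of genus zero}, Comm. Algebra 19 (1991), 2813--2826.

\end{thebibliography}

\end{document}
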